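\documentclass[12pt]{amsart}
\usepackage{amssymb,url}
\newfont{\wncyr}{wncyr10 at 12pt}
\newcommand{\Sha}{\mbox{\wncyr Sh}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sel}{S^{(2)}}
\newcommand{\kbar}{{\overline k}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Visibility dimension of 2-torsion subgroups]{The visibility dimension of 2-torsion subgroups of the Tate-Shafarevich group}
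\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any $4g-2$ elements of order $2$ in the Tate-Shafarevich group of an elliptic curve over a number field are visible in a single abelian variety of dimension $g+1$. The case $g=1$ is a recent theorem of Fisher. For $g=2$ the dimension cannot be lowered: we construct elliptic curves over $\Q(i)$ with six such elements that are not visible together in any abelian surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $k$. Torsors under $E$ are classified by $H^1(k,E)$, and those with a point over every completion of $k$ make up the Tate-Shafarevich group $\Sha(E/k)$. Mazur proposed studying these torsors by finding them among the cosets of $E$ in a larger abelian variety.

\begin{Definition}
Let $A$ be an abelian variety over $k$ containing $E$. A subgroup $H\subset H^1(k,E)$ is {\em visible} in $A$ if it maps to zero in $H^1(k,A)$. The {\em visibility dimension} of $H$ is the least dimension of such an $A$.
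\end{Definition}

In many of the examples of Cremona and Mazur \cite{CM}, one abelian surface accounts for the whole of $\Sha(E/\Q)$. A single element of order $2$ is always visible in a surface, by work of Klenke \cite{Klenke} or by restriction of scalars \cite{AS}. Explicit constructions are given in \cite{BCC,Bruin}. Fisher \cite{Fisher} recently proved that the same holds for any two elements of $\Sha(E/k)[2]$. Gluing $g$ of his surfaces along $E$ makes any $2g$ elements visible in dimension $g+1$. Our first result nearly doubles this number.

\begin{Theorem}\label{thm:upper}
Let $g\geqslant1$. Any $4g-2$ elements of $\Sha(E/k)[2]$ are visible in the same abelian variety $A$ of dimension $g+1$. One may take $A/E$ to be the Jacobian of a curve of genus $g$ that is a double cover of $\PP^1$.
\end{Theorem}

So a subgroup $(\Z/2\Z)^r\subset\Sha(E/k)$ has visibility dimension at most $\lceil (r+6)/4\rceil$. One might hope that a surface is always enough. Our second result shows that it is not, and that the bound is attained when $r=6$.

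\begin{Theorem}\label{thm:lower}
Let $k=\Q(i)$. There are infinitely many quadratic twists $E/k$ of $y^2=x(x+16)(x+25)$ for which $\Sha(E/k)$ has a subgroup $(\Z/2\Z)^6$ that is not visible in any abelian surface. This subgroup has visibility dimension exactly $3$.
\end{Theorem}

We do not determine the largest possible visibility dimension for $r=3,4,5$ or for $r\geqslant7$. See Remark~\ref{rem:growth} for what a sublinear bound would entail.

The first theorem is proved by passing a hyperelliptic curve through $4g$ points with prescribed descent classes. The second comes from a sum of three values of the Cassels-Tate pairing that is unchanged when $E$ is replaced by any other curve with rational $2$-torsion.

Section~\ref{sec:sel} reduces Theorem~\ref{thm:upper} to a problem about polynomials, which is solved in Section~\ref{sec:hyp}. Section~\ref{sec:ctp} establishes the identity for the Cassels-Tate pairing. We construct the twists in Section~\ref{sec:twists}, and prove Theorem~\ref{thm:lower} in Section~\ref{sec:vis}.

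\section{The $2$-Selmer group}\label{sec:sel}

Write $E:y^2=f(x)$, where $f$ is a monic cubic with roots $e_1,e_2,e_3\in\kbar$, and put $L=k[x]/(f)=k[\theta]$. We make the usual identification
\[ H^1(k,E[2])=\ker\bigl(N_{L/k}:L^\times/L^{\times2}\to k^\times/k^{\times2}\bigr). \]
The connecting map $\delta:E(k)\to H^1(k,E[2])$ sends $(x,y)$, with $y\ne0$, to $x-\theta$. The Selmer group $\Sel(E/k)$ consists of the classes lying in $\delta E(k_v)$ for all places $v$. It surjects onto $\Sha(E/k)[2]$ with kernel $\delta E(k)$.

For $x\in k$ with $f(x)\neq0$, let $c(x)\in H^1(k,E[2])$ be the class of $f(x)(x-\theta)$.

\begin{Lemma}\label{lem:conic}
If $\xi\in\Sel(E/k)$ then $c(x)=\xi$ for infinitely many $x\in k$.
\end{Lemma}

\begin{proof}
Let $\alpha\in L^\times$ represent $\xi$. The coefficient of $\theta^2$ in $\alpha z^2$ is the non-degenerate quadratic form $\Tr_{L/k}(\alpha z^2/f'(\theta))$ in $z\in L$. It is isotropic over each $k_v$, since $\xi\in\delta E(k_v)$. So it defines a conic with infinitely many $k$-points. The map $z\mapsto\alpha z^2$ from this conic to $\PP(k+k\theta)$ has finite fibres. Hence $x-\theta\in s\alpha L^{\times2}$, for some $s\in k^\times$, for infinitely many $x\in k$. Taking norms gives $s\in f(x)k^{\times2}$.
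\end{proof}

The next lemma is descent by functions on a curve, as in \cite{Schaefer}. Hyperelliptic curves sharing Weierstrass points were used for visibility in \cite{Bruin,BF}.

\begin{Lemma}\label{lem:glue}
Let $G\in k[x]$ have degree $2g-1$, with $fG$ separable. Let $C$ be the smooth projective curve $y^2=f(x)G(x)$, of genus $g$, and let $J$ be its Jacobian. There is an abelian variety $A\supset E$ with $A/E\cong J$ such that
\[ c(x(P))-c(x(P')) \]
maps to zero in $H^1(k,A)$ for all affine points $P,P'\in C(k)$ at which $f(x)\ne0$.
\end{Lemma}

\begin{proof}
The functions $f(x)/(x-e_j)$ have even order at every point of $C$. So the equations
\[ w_j^2=f(x)/(x-e_j)\quad(j=1,2,3),\qquad w_1w_2w_3=f(x) \]
define an \'etale $E[2]$-torsor $D\to C$ over $k$. Its fibre over $P$ has class $c(x(P))$. Over $\kbar$ this torsor is classified by a homomorphism $\rho:J[2]\to E[2]$, which is Galois equivariant because $D$ is defined over $k$.

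Embed $C$ in $J$ with base point $P'$, pull back the $J[2]$-torsor $[2]:J\to J$, and push out along $\rho$. The result has fibre $\rho_*\delta(P-P')$ over $P$. It is isomorphic to $D$ over $\kbar$, and so differs from $D$ by a constant class in $H^1(k,E[2])$. Comparing the fibres over $P'$ gives
\[ \rho_*\delta(P-P')=c(x(P))-c(x(P')). \]

Let $A$ be the quotient of $E\times J$ by the graph of $\rho$. Then $E$ embeds in $A$, with quotient $J/J[2]\cong J$. The two maps $J[2]\to A$, through $E$ and through $J$, are equal. Since $\delta(P-P')$ dies in $H^1(k,J)$, the lemma follows.
\end{proof}

\section{Hyperelliptic curves through many points}\label{sec:hyp}

Mestre \cite{Mestre} produced curves with many points by approximating the square root of a split polynomial $p$ at infinity; compare also the Jacobians of rank at least $4g+5$ in \cite{ST}. We instead approximate $\sqrt p$ at the roots of $f$. This amounts to reducing a multiple of a divisor on $y^2=p(x)$ by Pad\'e approximation, as in \cite{Cantor}.

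\begin{Proposition}\label{prop:pade}
Let $m\geqslant1$. The space of polynomials of degree at most $2m+2$ has a non-empty Zariski open subset $\Omega$ with the following property. If $p\in\Omega(k)$ and $p(\theta)\in L^{\times2}$, then there are $a,b,G\in k[x]$ with
\begin{equation}\label{eq:pell}
a^2-pb^2=f^mG,
\end{equation}
where $\deg G=m$ and $fG$ is separable.
\end{Proposition}

\begin{proof}
Let $X$ be the variety of pairs $(p,z)$, where $\deg p\leqslant 2m+2$, and $z$ is a unit of $L$ with $z^2=p(\theta)$. Projection to $z$ makes $X$ a bundle of affine spaces over a torus, so $X$ is geometrically irreducible. Projection to $p$ is a finite map onto the set of polynomials coprime to $f$.

By Hensel's lemma, $z$ lifts uniquely to a square root $h$ of $p$ modulo $f^m$. The coefficients of $h$ are regular functions on $X$. The conditions
\[ a\equiv bh \pmod{f^m},\qquad \deg a\leqslant2m,\qquad\deg b\leqslant m-1 \]
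are $3m$ homogeneous linear equations in $3m+1$ unknowns. Each solution satisfies~\eqref{eq:pell} with $\deg G\leqslant m$. Let $X^0\subset X$ be the open set where the solution is unique up to scalars, and gives $G$ of degree $m$ with $fG$ separable. If $X^0$ is non-empty then the image of $X\setminus X^0$ is not dense, and the proposition follows.

To find a point of $X^0(\kbar)$, choose any $G$ of degree $m$ with $fG$ separable, and any $b$ of degree $m-1$ coprime to $fG$. Choose $a$ of degree at most $2m-2$ with $a^2\equiv f^mG\pmod{b^2}$. Then $a$ is coprime to $b$. By adding a constant multiple of $b^2$ we make it coprime to $f$ as well. Put $p=(a^2-f^mG)/b^2$ and $z=a(\theta)/b(\theta)$, so that $(a,b)$ is a solution at $(p,z)$. If $(a',b')$ is another, then $ab'-a'b$ is divisible by $f^m$ and has degree less than $3m$, so is zero. Therefore $b$ divides $b'$, and $(a',b')$ is a scalar multiple of $(a,b)$.
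\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lift the given elements to $\xi_1,\dots,\xi_{4g-2}\in\Sel(E/k)$. Let $\xi_{4g-1}$ be their sum, and let $\xi_{4g}=0$. Take $m=2g-1$ and consider the polynomials
\[ p(x)=s^2\prod_{n=1}^{4g}f(x_n)(x_n-x),\qquad s\in k^\times,\quad c(x_n)=\xi_n. \]
By Lemma~\ref{lem:conic} each $x_n$ ranges over an infinite set. These polynomials are therefore Zariski dense among those of degree at most $4g=2m+2$, and we may pick one in $\Omega$. Since $\sum\xi_n=0$ we have $p(\theta)\in L^{\times2}$.

Let $a,b,G$ be as in Proposition~\ref{prop:pade}. By~\eqref{eq:pell} the curve $y^2=f(x)G(x)$ contains the points
\[ P_n=\bigl(x_n,\ a(x_n)/f(x_n)^{g-1}\bigr). \]
Lemma~\ref{lem:glue}, applied to $P_n$ and $P_{4g}$, shows that every $\xi_n$ dies in $H^1(k,A)$.
\end{proof}

\begin{Remark}\label{rem:growth}
If $(\Z/2\Z)^r$ is visible in $A$, and $B=A/E$, then it is a subquotient of $B(k)$. So $r\leqslant\rank B(k)+2\dim B$. As $\Sha(E/\Q)[2]$ can be arbitrarily large \cite{Kramer}, a bound $o(r)$ for the visibility dimension would give abelian varieties over $\Q$ with arbitrarily large ratio of rank to dimension.
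\end{Remark}

\section{The Cassels-Tate pairing}\label{sec:ctp}

From now on $k=\Q(i)$. All pairings, including the Hilbert symbols $(\ ,\ )_v$, take values in $\F_2$. Let $V=\{0,T_1,T_2,T_3\}\cong\F_2^2$, with non-zero alternating form $T\cdot T'$. Then $H^1(k,V)=(k^\times/k^{\times2})\otimes V$, and we abbreviate $a\otimes T$ to $aT$. Pairing with $T_j$ gives coordinates $\pi_j:H^1(k,V)\to k^\times/k^{\times2}$; for instance $aT_1=(1,a,a)$.

In this section $F/k$ is any elliptic curve with $F[2]=V$. We write it as
\[ y^2=f(x)=(x-e_1)(x-e_2)(x-e_3),\qquad T_j=(e_j,0). \]
The local Tate pairing of $\xi$ with $bT_j$ is $(\pi_j\xi,b)_v$. The subgroup $\delta F(k_v)$ is maximal isotropic, and at an odd place of good reduction it is the unramified subgroup.

The Cassels-Tate pairing $\langle\ ,\ \rangle_F$ on $\Sel(F/k)$ is alternating, and its kernel contains $\delta F(k)$. We use two descriptions of it. The first is due to Cassels \cite{Cassels}; see \cite[Sections 3 and 5]{FSS}. Let $Z$ be the torsor defined by $\xi$, and let $\psi\in k(Z)^\times$ have divisor $2D$, where $D$ has class $T_j$. Then
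\begin{equation}\label{eq:cas}
\langle\xi,bT_j\rangle_F=\sum_v(\psi(P_v),b)_v
\end{equation}
for any $P_v\in Z(k_v)$ outside the support of $D$.

For the second \cite[Section 12.2]{PS}, view $\xi$ and $\eta$ as homomorphisms $\Gal(\kbar/k)\to V$. Choose an $F[4]$-valued cochain $\widetilde\xi$ with $2\widetilde\xi=\xi$, and a $\kbar^\times$-valued $2$-cochain $\varepsilon$ with $d\varepsilon=d\widetilde\xi\cup\eta$. For each $v$ choose a coboundary $\zeta_v=dQ_v$, with $Q_v\in F(\kbar_v)$, such that $2\zeta_v=\xi_v$. Then
\begin{equation}\label{eq:weil}
\langle\xi,\eta\rangle_F=\sum_v\inv_v\bigl((\widetilde\xi-\zeta_v)\cup\eta-\varepsilon\bigr).
\end{equation}
One can always take $\widetilde\xi$ to be a cocycle and $\varepsilon=0$; see \cite[Section 2]{FSS}.

\begin{Definition}
A finite subgroup $W\subset k^\times/k^{\times2}$ is {\em locally cyclic} if its image in each $k_v^\times/k_v^{\times2}$ has order at most $2$. For $a,b\in W$ and $u\in k^\times$ we put
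\[ \omega_u(a,b)=\sum_{v:\ a\in k_v^{\times2}}(u,b)_v=\sum_{v:\ a\notin k_v^{\times2}}(u,b)_v,\qquad\omega=\omega_i. \]
\end{Definition}

Sums of this kind are familiar from the failure of the Hasse norm principle for biquadratic extensions \cite[Exercise 5]{CF}.

\begin{Proposition}\label{prop:trace}
Let $W$ be locally cyclic, and let $a,b\in W$ be such that $a\otimes V$ and $b\otimes V$ lie in $\Sel(F/k)$.
\begin{enumerate}
\item If $f'(e_j)=u^2$ with $u\in k$, then $\langle aT_j,bT_j\rangle_F=\omega_u(a,b)$.
\item In all cases $\sum_{j=1}^3\langle aT_j,bT_j\rangle_F=\omega(a,b)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may assume $K=k(\sqrt a)$ is quadratic. The coordinates of $\delta(T_j)$ are $f'(e_j)$ and the $e_j-e_l$ with $l\ne j$. By local isotropy these have trivial Hilbert symbol with both $a$ and $b$ at every place. In particular $f'(e_j)=N_{K/k}(\nu_j)$ for some $\nu_j\in K$. Fix a place $w$ of $K$ above each split place $v$. We claim that, for any choice of $\nu_j$,
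\begin{equation}\label{eq:half}
\langle aT_j,bT_j\rangle_F=\sum_{v\text{ split}}(\nu_j,b)_w.
\end{equation}

The torsor $Z$ defined by $aT_j$ has $K(Z)=K(F)$. The involution $h\mapsto\overline h$ of $K(Z)/k(Z)$ is conjugation composed with translation by $T_j$, so it sends $x-e_j$ to $f'(e_j)/(x-e_j)$. By Hilbert's theorem 90 we have $(x-e_j)/\nu_j=h/\overline h$ for some $h$. In~\eqref{eq:cas} we may then take
\[ \psi=h\overline h=\overline h^{\,2}(x-e_j)/\nu_j. \]
Choose each $P_v$ away from the zeros and poles of these functions. If $v$ is not split then $\psi(P_v)$ is a norm from $k_v(\sqrt a)$, and $b$ is locally equal to $1$ or $a$. So the term at $v$ vanishes. If $v$ is split then $P_v\in F(K_w)=F(k_v)$, and $(x(P_v)-e_j,b)_v=0$ by local isotropy. This proves~\eqref{eq:half}.

For (i) take $\nu_j=u$. For (ii) put $\Delta=\prod_{j<l}(e_j-e_l)$. Since $\prod f'(e_j)=(i\Delta)^2$, we may take $\nu_3=i\Delta/(\nu_1\nu_2)$. The sum in (ii) is then $\omega_{i\Delta}(a,b)$, and we saw above that $(\Delta,b)_v=0$ for all $v$.
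\end{proof}

The right hand side of (ii) does not depend on $F$. To exploit this we need some notation. For $\lambda\in(W\otimes V)^*$ and $T\in V$, define $\lambda_T\in W^*$ by $\lambda_T(a)=\lambda(aT)$. The {\em support} of $\lambda$ is the subspace $\{\lambda_T:T\in V\}$, and the {\em rank} of $\lambda$ is the dimension of its support. For an alternating form $\Phi$ on $W\otimes V$ put $(\tr\Phi)(a,b)=\sum_j\Phi(aT_j,bT_j)$. Expanding $T_3=T_1+T_2$ gives
\begin{equation}\label{eq:tr}
\tr(\lambda\wedge\lambda')=\lambda_{T_1}\wedge\lambda'_{T_2}+\lambda_{T_2}\wedge\lambda'_{T_1}.
\end{equation}

\begin{Proposition}\label{prop:obs}
Let $W$ be locally cyclic, and let $H'$ be a subgroup of $(W\otimes V)\cap\delta F(k)$, with annihilator $U\subset(W\otimes V)^*$. Let $Y\subset W^*$ be spanned by the supports of the rank one elements of $U$, and let $W'=Y^\perp\subset W$. Then there exists $\Phi\in\wedge^2U$ such that $\tr\Phi=\omega$ on $W'$.
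\end{Proposition}

\begin{proof}
Let $b\in W'$, and let $v$ be a place where $b$ is not a square. Localisation at $v$ is a linear form $\phi:W\to\F_2$ with $\phi(b)=1$, so $\phi\notin Y$. Hence $\phi\otimes1:H'\to V$ is surjective, and each $bT$ agrees at $v$ with an element of $H'$. This shows that $W'\otimes V\subset\Sel(F/k)$.

The Cassels-Tate pairing on $W'\otimes V$ has $H'\cap(W'\otimes V)$ in its kernel, so is the restriction of some $\Phi\in\wedge^2U$. Now apply Proposition~\ref{prop:trace}(ii).
\end{proof}

\section{Quadratic twists}\label{sec:twists}

Let $E_0:y^2=x(x+16)(x+25)$, with $(e_1,e_2,e_3)=(0,-16,-25)$. All the differences $e_j-e_l$ are squares in $k$, so $E_0[4]\subset E_0(k)$. We identify the $2$-torsion of each quadratic twist of $E_0$ with $V$.

\begin{Lemma}\label{lem:E0}
The group $\Sel(E_0/k)$ is generated by $(5,1,5)$ and $(i,3i,3)$.
\end{Lemma}

\begin{proof}
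Let $(\alpha_1,\alpha_2,\alpha_3)$ be a Selmer element. The model $Y^2+XY=X^3+10X^2+25X$, with $x=4X$, has good ordinary reduction at $1+i$, and $T_3$ reduces to zero. Local Kummer classes there extend to torsors under the finite flat group scheme $E_0[2]$, and $\pi_3$ factors through its \'etale quotient. So at $1+i$ each $\alpha_j$ has even valuation, and $k(\sqrt{\alpha_3})/k$ is unramified.

At $3$ and $2\pm i$ the reduction is split multiplicative, with $e_2\equiv e_3$ and $e_1\equiv e_3$ respectively. So $\alpha_1$ is a square at $3$, and $\alpha_2$ is a square at $2\pm i$. As all other places are good, we get $\alpha_1\in\langle i,5\rangle$, $\alpha_2\in\langle3i\rangle$ and $\alpha_1\alpha_2=\alpha_3\in\langle3,5\rangle$. This leaves only the four elements stated. They all occur, since $\#\delta E_0(k)\geqslant4$.
\end{proof}

Let $\varpi_1=3+2i$, a prime of norm $13$. Using Dirichlet's theorem for $\Z[i]$, choose further primes $\varpi_2,\dots,\varpi_6$ such that $\varpi_n/\varpi_1$ is a square at each place dividing $30$, and $\varpi_n$ is a non-zero square modulo $\varpi_m$ for $m<n$. By Hilbert reciprocity, and as $-1$ is a square, $\varpi_m$ is also a square modulo $\varpi_n$. Moreover
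\begin{equation}\label{eq:res}
\text{modulo each $\varpi_n$, $3$ is a square, while $i$ and $5$ are not.}
\end{equation}
Indeed this holds for $n=1$, and so for all $n$ by reciprocity.

Let $W_0\cong\F_2^5$ be the group of products of an even number of the $\varpi_n$, modulo squares. Put $t_0=\varpi_1\cdots\varpi_6$. Call a prime element $\ell\nmid30t_0$ {\em admissible} if it is a square at each place dividing $30t_0$. By reciprocity $i$ and the $\varpi_n$ are then squares modulo $\ell$.

\begin{Lemma}\label{lem:sel}
Let $\ell$ be admissible or equal to $1$. Put $t=t_0\ell$ and $W_\ell=\langle W_0,\ell\rangle$, and let $E$ be the twist of $E_0$ by $t$.
\begin{enumerate}
\item The group $W_\ell$ is locally cyclic. For square-free $a,b\in W_\ell$, the value $\omega(a,b)$ is the parity of the number of $\varpi_n$ dividing both $a$ and $b$.
\item We have $\Sel(E/k)=W_\ell\otimes V$, and $\delta(T)=tT$ for $T\in V$.
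\item For $a,b\in W_0$ and $j=1,2,3$ we have $\langle aT_j,bT_j\rangle_E=\omega(a,b)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The local image of $W_\ell$ is trivial for $v\mid30$, is generated by $t$ for $v\mid t$, and is unramified otherwise. The formula for $\omega$ follows from~\eqref{eq:res}.

(ii) The formula for $\delta(T)$ holds because the roots of $E$ differ by $t$ times squares. For $v\mid t$ it gives $\delta E(k_v)=t\otimes V$, as this group has order $4$. Hence $W_\ell\otimes V\subset\Sel(E/k)$.

Conversely let $\xi\in\Sel(E/k)$. After adding an element of $W_\ell\otimes V$, we may assume that $\xi$ is unramified at the primes dividing $t/\varpi_1$. It then satisfies the local conditions for $E_0$ away from $\varpi_1$. By reciprocity it is orthogonal at $\varpi_1$ to $\Sel(E_0/k)$. By Lemma~\ref{lem:E0} and~\eqref{eq:res}, the latter group maps isomorphically onto the unramified subgroup at $\varpi_1$. So $\xi$ is unramified there, and $\xi\in\Sel(E_0/k)$. As $\xi$ also lies locally in $t\otimes V$, it is trivial at $\varpi_1$. Therefore $\xi=0$.

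(iii) Use Proposition~\ref{prop:trace}(i) with $u=20t,\ 12it,\ 15t$. We have $(t,b)_v=0$ for all $v$ by (i), and $20,12i,15$ are non-squares modulo each $\varpi_n$.
\end{proof}

Let $E_1$ be the twist of $E_0$ by $t_0$. The next lemma is an instance of the governing field method of Smith \cite[Section 3]{Smith}; see also \cite{Morgan}. We include a proof in the form needed.

\begin{Lemma}\label{lem:twist}
Let $s$ be a symmetric bilinear form on $W_0$. For infinitely many admissible $\ell$, the twist $E$ of $E_1$ by $\ell$ satisfies
\[ \langle aT,bT'\rangle_E=\langle aT,bT'\rangle_{E_1}+s(a,b)\,T\cdot T' \]
for all $a,b\in W_0$ and $T,T'\in V$.
\end{Lemma}

\begin{proof}
For each $\xi\in W_0\otimes V$ fix a lift to an $E_1[4]$-valued cocycle $\widetilde\xi$. For each pair $\xi,\eta$ the class $\xi\cup\eta\in H^2(k,\mu_2)$ is everywhere locally trivial, so we may fix a cochain $\gamma$ with $d\gamma=\xi\cup\eta$. All these cochains factor through a finite Galois extension $N/k$. Let $S$ consist of the places that divide $30t_0$ or ramify in $N$. Enlarge $N$ to contain every quadratic extension of $k$ unramified outside $S$.

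The form $s$ is a sum of forms $\phi\otimes\phi$ with $\phi\in W_0^*$. So there are $\sigma_1,\dots,\sigma_r\in\Gal(N/k)$ with $s(a,b)=\sum_n\chi_a(\sigma_n)\chi_b(\sigma_n)$, where $\chi_a$ is the quadratic character attached to $a$. By Chebotarev's theorem, infinitely many primes $\mathfrak l\notin S$ have Frobenius $\tau=\sigma_1^2\cdots\sigma_r^2$. Such a prime splits in every quadratic extension unramified outside $S$. By class field theory, and as $k$ has class number one, it has a generator $\ell$ that is a square at all places in $S$.

The module $E[4]$ is $E_1[4]$ with the action twisted by $\chi_\ell$. For this action $d\widetilde\xi=\chi_\ell\cup\xi$. So in~\eqref{eq:weil} for $E$ we may take the same $\widetilde\xi$, with $\varepsilon=\chi_\ell\cup\gamma$. At $v\in S$ the terms for $E$ and $E_1$ agree, since $\chi_\ell$ is trivial. Outside $S\cup\{\mathfrak l\}$ everything is unramified and both terms vanish. At $\mathfrak l$ the term for $E_1$ vanishes for the same reason. As $\xi$ and $\eta$ restrict to zero at $\mathfrak l$, the term for $E$ is
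\[ \inv_{\mathfrak l}(\chi_\ell\cup\gamma)=\gamma(\tau)=\sum_n\gamma(\sigma_n^2)=\sum_n\xi(\sigma_n)\cdot\eta(\sigma_n). \]
For $\xi=aT$ and $\eta=bT'$ this is $s(a,b)\,T\cdot T'$.
\end{proof}

We complete $t_0$ to a basis of $W_0$ by
\[ a_1=\varpi_1\varpi_2,\quad a_2=\varpi_3\varpi_4,\quad b_1=\varpi_1\varpi_5,\quad b_2=\varpi_2\varpi_3. \]
Then $t_0$ lies in the radical of $\omega$, we have $\omega(a_1,a_2)=\omega(b_1,b_2)=0$, and
\[ \bigl(\omega(a_m,b_n)\bigr)_{m,n}=\beta:=\begin{pmatrix}1&1\\0&1\end{pmatrix}. \]
The subgroup in Theorem~\ref{thm:lower} will be the image of
\[ H=\langle\, a_mT_1,\ b_mT_2,\ a_mb_mT_3\ :\ m=1,2\,\rangle\cong(\Z/2\Z)^6. \]

\begin{Proposition}\label{prop:E}
For infinitely many admissible $\ell$, the twist $E$ of $E_0$ by $t=t_0\ell$ has the following properties: $E(k)$ is finite, $H$ injects into $\Sha(E/k)$, and $\langle\ ,\ \rangle_E$ is non-degenerate on $H$.
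\end{Proposition}

\begin{proof}
Put $M(a,b)=\langle aT_1,bT_2\rangle_E$ for $a,b\in W_0$. Lemma~\ref{lem:sel}(iii) gives $M(a,b)+M(b,a)=\omega(a,b)$. By Lemma~\ref{lem:twist} every bilinear form $M$ with this property occurs for infinitely many $\ell$. We take $M(a_m,b_n)=\beta_{mn}$ and $M(t_0,t_0)=1$, with $M$ zero on all other ordered pairs of basis vectors.

Then $t_0\otimes V$ is a non-degenerate orthogonal summand of $W_0\otimes V$. The spaces spanned by the $a_mT$ and by the $b_nT$ are isotropic, and
\[ \langle a_mT_j,b_nT_l\rangle_E=\beta_{mn}\beta_{jl}\qquad(j,l\in\{1,2\}). \]
So the pairing is non-degenerate on $W_0\otimes V$. By Lemma~\ref{lem:sel}(ii) it follows that $\delta E(k)=t\otimes V$. Hence $E(k)$ is finite and $\Sha(E/k)[2]\cong W_0\otimes V$.

Inside $H$, the $a_mT_1$ pair with the $b_nT_2$ by the matrix $\beta$. The two elements $a_mb_mT_3$ are orthogonal to these four, and pair with each other to give $\beta_{12}+\beta_{21}=1$. So the pairing is non-degenerate on $H$.
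\end{proof}

\section{Invisibility in abelian surfaces}\label{sec:vis}

Fix $E$ and $t$ as in Proposition~\ref{prop:E}. Let $W$ have basis $a_1,a_2,b_1,b_2,t$, and mark the dual basis with stars. The preimage in $\Sel(E/k)$ of our subgroup of $\Sha(E/k)$ is
\[ H^+=H\oplus(t\otimes V)\subset W\otimes V. \]
Its annihilator is $U_0=\{0,\mu_1,\mu_2,\mu_3\}$, where $\mu_3=\mu_1+\mu_2$ and
\[ (\mu_m)_{T_1}=b_m^*,\qquad(\mu_m)_{T_2}=a_m^*\qquad(m=1,2). \]
The supports $\Sigma_1,\Sigma_2,\Sigma_3$ of $\mu_1,\mu_2,\mu_3$ are pairwise complementary planes in $t^\perp\subset W^*$. Put $\omega'=\tr(\mu_1\wedge\mu_2)=b_1^*\wedge a_2^*+a_1^*\wedge b_2^*$. We record four facts.

\begin{itemize}
\item[(a)] Both $\omega$ and $\omega+\omega'$ have radical $\langle t\rangle$. Indeed they pair the $a_m$ with the $b_n$ by $\beta$ and by its transpose.
\item[(b)] On $\Sigma_m^\perp$ the form $\omega$ is non-zero, whereas $\omega'$ and all forms $\tr(\mu_m\wedge\lambda)$ vanish. This follows from~\eqref{eq:tr} and $\omega(a_1,b_1)=\omega(a_2,b_2)=\omega(a_1a_2,b_1b_2)=1$.
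\item[(c)] If $Y\subset t^\perp$ is a line or one of the $\Sigma_m$, then neither $\omega$ nor $\omega+\omega'$ vanishes on $Y^\perp$. This follows from (a) and (b).
\item[(d)] If $\lambda$ has rank one and support in $t^\perp$, then the supports of the rank one elements of $\lambda+U_0$ span a line or one of the $\Sigma_m$. Indeed if $\lambda+\mu_m$ has rank one then its support and that of $\lambda$ span $\Sigma_m$, and this can happen for at most one $m$.
\end{itemize}

\begin{Proposition}\label{prop:index}
Let $F/k$ be any elliptic curve with $F[2]=V$, and put $H_F=H^+\cap\delta F(k)$. If $H_F$ has index at most $4$ in $H^+$, then the index is exactly $4$ and $t\otimes V\subset H_F$.
\end{Proposition}

\begin{proof}
If not, there is a subgroup $H'\subset H_F$, of index $4$ in $H^+$, that does not contain $t\otimes V$. Let $U,Y,W',\Phi$ be as in Proposition~\ref{prop:obs}, and write $U=U_0\oplus\F_2\lambda\oplus\F_2\lambda'$. For $\kappa\in U$ put
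\[ T(\kappa)=\kappa(tT_2)T_1+\kappa(tT_1)T_2\in V. \]
By our choice of $H'$, the vectors $T(\lambda)$ and $T(\lambda')$ are not both zero. By~\eqref{eq:tr},
\begin{equation}\label{eq:contract}
\tr(\mu\wedge\kappa)(\,\cdot\,,t)=\mu_{T(\kappa)}\qquad\text{for }\mu\in U_0.
\end{equation}
In what follows $\epsilon\in\F_2$ and $\mu,\mu'\in U_0$.

\smallskip
{\em Case 1: $Y=0$.} Then $\tr\Phi=\omega$ on all of $W$. Suppose first that $\lambda\wedge\lambda'$ occurs in $\Phi$. After adding elements of $U_0$ to $\lambda$ and $\lambda'$, we have $\Phi=\lambda\wedge\lambda'+\epsilon\mu_1\wedge\mu_2$. By (a) the form~\eqref{eq:tr} has rank $4$ and radical $\langle t\rangle$. So the four linear forms appearing in it vanish at $t$. This gives $T(\lambda)=T(\lambda')=0$, a contradiction.

Otherwise, choose the basis so that $0\ne T(\lambda)\neq T(\lambda')$, and write
\[ \Phi=\mu\wedge\lambda+\mu'\wedge\lambda'+\epsilon\mu_1\wedge\mu_2. \]
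By~\eqref{eq:contract} we have $\mu_{T(\lambda)}=\mu'_{T(\lambda')}$. As the $\Sigma_m$ are pairwise complementary planes, this forces $\mu=0$. Then $\tr\Phi$ vanishes on some $\Sigma_m^\perp$, contradicting (b).

\smallskip
In the remaining cases $Y\ne0$, and we take $\lambda$ of rank one. It vanishes on $W'\otimes V$, so we may assume that
\[ \Phi=\mu\wedge\lambda'+\epsilon\mu_1\wedge\mu_2. \]

{\em Case 2: $0\ne Y\subset t^\perp$.} Every rank one element $\kappa\in U$ has $T(\kappa)=0$. So $T(\lambda')\ne0$, and all rank one elements lie in $\lambda+U_0$. By (d), $Y$ is a line or one of the $\Sigma_m$. By (c) we have $\mu\ne0$, say $\mu=\mu_m$. Since $t\in W'$, equation~\eqref{eq:contract} shows that the non-zero element $\mu_{T(\lambda')}$ of $\Sigma_m$ lies in $Y$. Hence $Y\subset\Sigma_m$ and $\Sigma_m^\perp\subset W'$. This contradicts (b).

\smallskip
{\em Case 3: $Y\not\subset t^\perp$.} Choose $\lambda$ with support $\langle\phi\rangle$, where $\phi(t)=1$. We restrict everything to $\ker\phi$, which we identify with $W/\langle t\rangle$. Let $Y_1\subset t^\perp$ be the restriction of $Y$, so that $W'$ is the annihilator of $Y_1$. If $Y_1=0$ then the shape of $\Phi$ contradicts (b). If $Y_1\ne0$ then some rank one element of $U$ still has rank one after restriction. We may take it as $\lambda'$, and so assume that $\mu=0$. By (d), $Y_1$ is a line or one of the $\Sigma_m$. This contradicts (c).
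\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $E$ lies in an abelian surface $A$, and that
\[ \Lambda=\ker\bigl(H^1(k,V)\to H^1(k,A)\bigr) \]
contains $H$. Then it contains $H^+$. By Poincar\'e reducibility there is an elliptic curve $F\subset A$ over $k$ with $E\cap F$ finite. Every curve $E'$ isogenous to $E$ has $E'(k)$ finite. Moreover $E'(k)[2^\infty]$ has order at most $4$, because an element of inertia at $\varpi_1$ acts as $-1$ on $E'[2^\infty]$.

We first show that $V\subset F$. If not, then $V\cap F\subset\langle T_j\rangle$ for some $j$, and $V/\langle T_j\rangle$ embeds in the elliptic curve $A/(F+\langle T_j\rangle)$. The image of $\Lambda$ in $H^1(k,V/\langle T_j\rangle)$, which is $\pi_j(\Lambda)$, dies in $H^1$ of this curve. It therefore comes from the $k$-points of an isogenous curve, and has order at most $4$. This is impossible, since $\pi_j(H^+)=W$.

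So $F[2]=V$. Put $E'=A/F$, and let $I$ be the image of the connecting map $E'(k)[2^\infty]\to H^1(k,F)$. There are injections
\[ H^+/H_F\hookrightarrow\Lambda/\delta F(k)\hookrightarrow I, \]
and $\#I\leqslant4$. By Proposition~\ref{prop:index} we have $t\otimes V\subset H_F$, and all three groups have order $4$. In particular $E'(k)[2^\infty]\to H^1(k,F)$ is injective, and
\begin{equation}\label{eq:Lambda}
\Lambda=H^++\delta F(k).
\end{equation}

Let $R\in E[4]$ and $T=2R$. Galois acts on $R$ through the quadratic character of $t$, so $dR=tT$ takes values in $V\subset F$. The image of $R$ in $E'$ is therefore rational. Its class in $H^1(k,F)$ is that of $tT\in H_F$, which is zero. By injectivity $R\in F$. Thus $E[4]=F[4]$ inside $A$.

We claim that $\langle\xi,\eta\rangle_E=\langle\xi,\eta\rangle_F$ for all $\xi,\eta\in H_F$. In~\eqref{eq:weil} we may use the same $\widetilde\xi$ and $\varepsilon$ for both curves. So it suffices to choose the local coboundaries such that $\zeta_v^E-\zeta_v^F$ is orthogonal to $\eta$ at each place $v$.

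Suppose that $t\notin k_v^{\times2}$. As $W$ is locally cyclic, $\xi_v=tT$ for some $T\in V$. Choose $R\in E[4]$ with $2R=T$, and then $Q_E\in E[8]$ and $Q_F\in F[8]$ with $2Q_E=2Q_F=R$. Take $\zeta_v^E=dQ_E$ and $\zeta_v^F=dQ_F$. Their difference is the restriction of the global $V$-valued cocycle $d(Q_E-Q_F)$, whose class lies in $\Lambda$. By~\eqref{eq:Lambda} this class belongs to $\Sel(E/k)+\Sel(F/k)$. As $\eta$ lies in both Selmer groups, the two are orthogonal at $v$.

Suppose that $t\in k_v^{\times2}$. If $\xi_v=0$ we take both coboundaries to be zero. Otherwise $v\nmid30t$, so $\xi$, $\eta$ and $\zeta_v^E$ are unramified, and it is enough to choose $\zeta_v^F$ unramified. Since $F[4]\subset F(k_v)$, the curve $F$ has good or split multiplicative reduction. In the first case any choice will do. In the second $F$ is a Tate curve, and $\xi_v$ is the Kummer class of some $u\in k_v^\times$. As $\xi_v$ is unramified we may take $u$ to be a unit, and then $\zeta_v^F=d(u^{1/4})$ is unramified. This proves the claim.

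The pairing for $F$ vanishes on $H_F\subset\delta F(k)$. So $H_F\cap H$, which has dimension $4$, is isotropic for $\langle\ ,\ \rangle_E$. But by Proposition~\ref{prop:E} this pairing is non-degenerate on the $6$-dimensional space $H$. This contradiction shows that the image of $H$ in $\Sha(E/k)$ is not visible in any abelian surface. By Theorem~\ref{thm:upper} it is visible in an abelian threefold.
\end{proof}

\end{document}
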